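\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jk}{\langle k\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Cross diffusion systems with generic drifts]{Well-posedness of reaction cross diffusion systems with generic drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

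\begin{document}

\begin{abstract}
When the species in a reaction cross diffusion system follow different drifts, weak solutions can be non-unique, and for three or more species in several dimensions no compactness theory is available. We show that both difficulties are removed by a generic perturbation of the drifts, which translates each species rigidly along a multiple of a single path. For almost every continuous path, every system with linear pressure laws and positive self-interaction has exactly one global weak solution for all bounded data. This holds in any dimension, for any number of species, and with no symmetry, rank or definiteness assumption on the interaction matrix. For a common porous media pressure, and for Busenberg--Travis systems of any rank, much milder perturbations give existence and fractional regularity of each density. These include every fractional Brownian motion and, for given data, almost every integrable velocity. The mechanism is that short time averages of the pressure determine the individual densities.
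\end{abstract}

\maketitle

\section{Introduction}

We study $N$ populations whose densities $\rho=(\rho_1,\dots,\rho_N)$ evolve according to
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\rho_i-\nabla\cdot\big(\rho_i(\mu_i\nabla p_i-V_i-a_i\dot\gamma)\big)=\sum_j\rho_jF_{ij}(\rho,n),\\
p_i=P(s_i),\qquad s_i=\sum_j b_{ij}\rho_j,\qquad P'(s)=s^{m-2},\\
\partial_t n-\alpha\Delta n=-n\sum_j c_j\rho_j,
\end{cases}
\end{equation}
on $Q_T:=[0,T]\times\TT^d$, where $d\geq1$ and $T<\infty$ are arbitrary. Species $i$ has mobility $\mu_i$, feels a pressure $p_i$, and is carried by a vector field $V_i$. The sources describe growth, death and changes of type, and they depend on a nutrient $n$. Systems of this kind go back to Busenberg and Travis \cite{BT} and are basic models of tissue growth. We have split off from each drift a part $a_i\dot\gamma(t)$ that is constant in space. Here $\gamma:[0,T]\to\RR^d$ is a continuous path, and $a_i$ measures how strongly species $i$ responds to it. The choice $a_i=\mu_i$ describes a uniform external force. If $\gamma$ is a Brownian motion, the extra term is a Stratonovich transport noise.

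We always assume the following.
\begin{enumerate}
\item[(A1)] $\mu_i,\alpha>0$, $c_i\geq0$, $V_i\in L^\infty(0,T;W^{1,\infty})$, and the real numbers $a_1,\dots,a_N$ are distinct.
\item[(A2)] The $F_{ij}$ are bounded and Lipschitz on $[0,\infty)^{N+1}$, and $F_{ij}\geq0$ for $i\neq j$.
\item[(A3)] The initial data $\rho_i^0,n^0$ are nonnegative and bounded.
\end{enumerate}
We consider three classes of pressure laws, written in terms of $m$ and $B=(b_{ij})$.
\begin{enumerate}
\item[(p1)] $m\geq1$ and $b_{ij}=1$ for all $i,j$, so that the species share one pressure.
\item[(p2)] $m=2$, and $B$ is symmetric and positive semidefinite with $b_{ij}\geq0$ and $b_{ii}>0$.
\item[(p3)] $m=2$, and $B$ is any real matrix with $b_{ii}>0$.
\end{enumerate}
The class (p3) contains (p2), which contains the case $m=2$ of (p1).

Under (p1) or (p2), the dissipation of entropy controls the gradients of the sums $s_i$. If $B$ is singular, this leaves the individual densities free to oscillate, and the flux $\rho_i\nabla p_i$ is a product of two weakly convergent factors. For two species with the same mobility and drift, the obstacle was overcome in \cite{GPS,PX}, and for general pressure laws by Jacobs \cite{Jac}, who deduced strong compactness of the pressure gradient from the energy dissipation relation. That paper singled out different mobilities and different drifts as the main remaining problem (see also \cite{KM}). In one dimension these two cases were solved by Elbar \cite{Elb} and Skrzeczkowski \cite{Skr}. Makida and Murakawa \cite{MM} have now treated two species with equal mobilities and different drifts in every dimension. Their proof relies on the fact that the composition of a binary mixture is a single scalar. For three or more species with different drifts in dimension $d\geq2$, or for a general singular matrix $B$, we know of no compactness theorem in the literature. The available results for general $B$ are local classical solutions \cite{DHJ} and global measure-valued solutions \cite{HJ}.

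Uniqueness is less well understood. Carrillo, J\"ungel, Skrzeczkowski and Yao \cite{CJSY} and Elbar and Parker \cite{EP} showed that it fails for two species with different drifts, already in one dimension. Even when $B$ is positive definite, the general results are of weak-strong type (see \cite{GHJ} and its references). For a general matrix in (p3), the system with $\gamma=0$ can be backward parabolic.

In this paper we show that these difficulties disappear for a typical $\gamma$. The drift $a_i\dot\gamma$ is a rigid translation, so it changes no norm of $\rho_i$ and dissipates no entropy. Its effect comes entirely from the relative motion of the species. An observer who moves along $a_i\gamma$ sees the density $u_i(t,x)=\rho_i(t,x+a_i\gamma(t))$ and the sum
\begin{equation}\label{eq:observer}
s_i(t,x+a_i\gamma(t))=b_{ii}u_i(t,x)+\sum_{j\neq i}b_{ij}\,u_j\big(t,x+(a_i-a_j)\gamma(t)\big).
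\end{equation}
Since the fluxes are integrable, an oscillation of $u_j$ at frequency $\lambda$ typically needs a time of order $1/\lambda$ to change. Suppose that $\gamma$ crosses many wavelengths in a shorter time. Averaging \eqref{eq:observer} over that time erases the last sum and leaves $u_i$ intact. Each density therefore inherits regularity from the pressure, whatever the rank of $B$.

If $\gamma$ is very irregular, the time integral of the last sum in \eqref{eq:observer} is many times differentiable in space. Each $u_i$ then solves a scalar porous media equation whose drift, although merely square integrable, has a smooth flow. We remove the drift with this flow and prove that the resulting degenerate equation depends on the flow in a Lipschitz way. Since the flow depends only on very weak norms of the other species, the estimates close and give uniqueness.

Several of our tools are borrowed. Averaging along irregular paths and the associated Young flows are due to Catellier and Gubinelli \cite{CG}, and the generic point of view is that of Galeati and Gubinelli \cite{GG}. The use of a regularized flow to prove uniqueness for a PDE goes back to \cite{FGP}. The closest earlier works are those of Harang and Mayorcas \cite{HM}, who regularize singular McKean--Vlasov equations by inserting an irregular path in the interaction, and of Chouk and Gess \cite{ChG}, who prove pathwise averaging lemmas for scalar conservation laws. In \eqref{eq:system} the path does not act on the self-interaction, which remains local and degenerate. Spatially varying transport noise has been used to improve the theory of reaction-diffusion systems through a different mechanism, enhanced dissipation \cite{AKT}.

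\subsection{Main results}
Following \cite{CG}, we call a continuous path \emph{$\kappa$-irregular} if there are $\beta\in(\frac12,1)$ and $C$ such that
\begin{equation}\label{eq:irregular}
\Big|\int_{t_1}^{t_2}e^{\ii k\cdot\gamma(t)}\,dt\Big|\leq C|t_2-t_1|^{\beta}\jk^{-\kappa}\qquad\text{for all }k\in\RR^d,\ t_1,t_2\in[0,T],
\end{equation}
where $\jk=1+|k|$. This property survives multiplication by an arbitrarily small nonzero constant.

We use the words ``almost every'' in a separable Banach space in the sense of prevalence \cite{HSY}. A property holds for almost every element if it holds on a Borel set $\mathcal E$ for which there is a random element $\xi$ with $\mathbb P(\xi_0+\xi\in\mathcal E)=1$ for every $\xi_0$. Such sets are dense, and in finite dimensions they are the sets of full Lebesgue measure.

Irregular paths are abundant. A fractional Brownian motion with Hurst index $H\in(0,1)$ is almost surely $\kappa$-irregular for every $\kappa<\frac1{2H}$ \cite{CG}. Almost every $\gamma\in C([0,T];\RR^d)$ is $\kappa$-irregular for every $\kappa$ \cite{GG}.

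Our principal result is global well-posedness. Weak solutions are defined in Definition \ref{def:weak}. They are not assumed to be bounded or to satisfy an entropy condition, and no derivative of an individual density is assumed to exist.

\begin{theorem}\label{thm:wellposed}
Assume (p3) and $V_i\in L^\infty(0,T;W^{6,\infty})$, and let $\gamma$ be $\kappa$-irregular with $\kappa>2d+15$. Then for all initial data the system \eqref{eq:system} has exactly one weak solution. Each density belongs to $L^\infty(Q_T)\cap L^2(0,T;H^1)$, and any two solutions satisfy
\begin{equation}\label{eq:stability}
\norm{(\rho,n)-(\rho',n')}_{L^1(Q_T)}\leq C\norm{(\rho,n)(0)-(\rho',n')(0)}_{L^1(\TT^d)},
\end{equation}
where $C$ depends on the data only through their suprema. In particular, for almost every continuous path these conclusions hold simultaneously for all such systems and all data.
\end{theorem}

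For existence, far less irregularity is needed and the pressure may be nonlinear. We write $B^\sigma$ for the Besov space $B^{\sigma}_{1,1}(\TT^d)$.

\begin{theorem}\label{thm:rough}
Assume (p1) or (p2), and let $\gamma$ be $\kappa$-irregular with $\kappa>\frac12$. There is $\sigma>0$ such that, for all initial data, \eqref{eq:system} has a weak solution with $\rho_i\in L^1(0,T;B^\sigma)$ for every $i$.
\end{theorem}

This covers Brownian motion and every fractional Brownian motion, however close its Hurst index is to $1$. In our last result the velocity $\dot\gamma$ is an ordinary function, so \eqref{eq:system} holds in the usual sense of distributions.

\begin{theorem}\label{thm:integrable}
Assume (p1) or (p2), fix the initial data, and let
\[
1\leq q<q_*:=\frac{d(m-1)+2}{d(m-1)+1}.
\]
There is $\sigma>0$ such that, for almost every $\dot\gamma\in L^q(0,T;\RR^d)$, \eqref{eq:system} has a weak solution with $\rho_i\in L^1(0,T;B^\sigma)$ for every $i$.
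\end{theorem}

The solutions in Theorems \ref{thm:rough} and \ref{thm:integrable} are limits of nonlocal models with a shrinking interaction range, along which the mollified density of every species converges strongly.

\subsection{Limitations and other directions}
Our theorems concern generic drifts. They do not settle compactness for three or more species with a prescribed smooth drift, and our estimates degenerate as the amplitude of $\gamma$ tends to zero. Some condition on $\gamma$ is necessary for the gain of regularity. Indeed, take (p1) with $N=2$, $d\geq2$, $V_i=0$, $F_{ij}=0$ and $\dot\gamma=e_1$. Then $\rho_1=f(x_2)$, $\rho_2=1-f(x_2)$ is a solution for every measurable $f$ with values in $[0,1]$.

We have not tried to optimize the threshold in Theorem \ref{thm:wellposed}. We do not know whether uniqueness holds for Brownian paths or for $m\neq2$, and we do not treat the incompressible limit $m\to\infty$. In Theorem \ref{thm:integrable}, unlike the other two theorems, the exceptional set may depend on the data.

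\subsection{Paper outline}
Section \ref{sec:frames} introduces the moving frames and the averaging identity. Section \ref{sec:entropy} contains the estimates for the nonlocal models. Section \ref{sec:scalar} studies the scalar porous media equation with an oscillating drift. The three theorems are proved in Section \ref{sec:main}, and the appendix gives the flow estimates that we need.

\section{The transformation to moving frames}\label{sec:frames}

We may assume that $\gamma(0)=0$. We give $\TT^d=\RR^d/(2\pi\ZZ)^d$ total measure one, write $\norm{\cdot}_q$ for the norm of $L^q(\TT^d)$, and set $\hat f(k)=\int fe^{-\ii k\cdot x}$. Unless we say otherwise, constants may depend on $d$, $T$, the coefficients, the suprema of the data, and the constants in \eqref{eq:irregular} when that condition is assumed. Put
\[
f^{[i]}(t,x):=f(t,x+a_i\gamma(t)),\qquad u_i:=\rho_i^{[i]},\qquad a_{ij}:=a_i-a_j.
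\]
The fluxes and sources in \eqref{eq:system} are
\[
J_i:=\rho_iV_i-\tfrac{2\mu_i}{m}\rho_is_i^{m/2-1}\nabla s_i^{m/2},\qquad R_i:=\sum_j\rho_jF_{ij}(\rho,n).
\]
When $m<2$, the factor $\rho_is_i^{m/2-1}$ is taken to be zero where $s_i=0$.

\begin{definition}\label{def:weak}
A weak solution of \eqref{eq:system} consists of nonnegative functions $\rho_i\in L^\infty(0,T;L^1)\cap L^m(Q_T)$ and $n\in L^\infty(Q_T)\cap L^2(0,T;H^1)$ such that $s_i^{m/2}\in L^2(0,T;H^1)$, and such that the equations
\begin{equation}\label{eq:moving}
\partial_tu_i+\nabla\cdot J_i^{[i]}=R_i^{[i]}
\end{equation}
and the equation for $n$ hold in the sense of distributions with the given initial data.
\end{definition}

If $\gamma$ is absolutely continuous, \eqref{eq:moving} is equivalent to the first line of \eqref{eq:system}. Set
\[
\omega(t):=\sum_j\big(\norm{J_j(t)}_1+\norm{R_j(t)}_1\big),\qquad \Omega:=1+\int_0^T\omega<\infty.
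\]
The total mass grows at most exponentially, so \eqref{eq:moving} gives
\begin{equation}\label{eq:slow}
|\hat u_j(t,k)|\leq C,\qquad |\partial_t\hat u_j(t,k)|\leq\jk\,\omega(t).
\end{equation}
We always use the representative of $u_j$ that is weakly continuous in time.

For $I=[t,t+\tau]\subset[0,T]$, define the averaging operators
\[
\cA^{ij}_If:=\frac1\tau\int_If(\cdot+a_{ij}\gamma(t'))\,dt'.
\]
Averaging \eqref{eq:observer} over $I$ gives the identity on which the paper rests:
\begin{equation}\label{eq:identity}
\begin{split}
b_{ii}u_i(t)+\sum_{j\neq i}b_{ij}\cA_I^{ij}u_j(t)&=\frac1\tau\int_Is_i^{[i]}(t')\,dt'\\
&\quad-\sum_j\frac{b_{ij}}\tau\int_I\big(u_j(t')-u_j(t)\big)(\cdot+a_{ij}\gamma(t'))\,dt'.
\end{split}
\end{equation}
If $\gamma$ is $\kappa$-irregular and $i\neq j$, then $a_{ij}\neq0$, and hence
\begin{equation}\label{eq:symbol}
|\widehat{\cA_I^{ij}f}(k)|\leq C\tau^{-1/2}\jk^{-\kappa}|\hat f(k)|.
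\end{equation}

\begin{lemma}\label{lem:H1}
Assume (p3), and let $\gamma$ be $\kappa$-irregular with $\kappa>d+4$. Then every weak solution satisfies
$\norm{\nabla\rho_i}_{L^2(Q_T)}\leq C\norm{\nabla s_i}_{L^2(Q_T)}+C\Omega$.
\end{lemma}
\begin{proof}
Fix $k\in\ZZ^d$ and let $\tau=\jk^{-\kappa}$. For $t\leq T-\tau$, \eqref{eq:slow}--\eqref{eq:symbol} give
\[
b_{ii}|\hat u_i(t,k)|\leq\frac1\tau\int_t^{t+\tau}|\hat s_i(t',k)|\,dt'+C\jk\int_t^{t+\tau}\omega+C\jk^{-\kappa/2}.
\]
The function $t\mapsto\int_t^{t+\tau}\omega$ has $L^2$ norm at most $\tau^{1/2}\Omega$. For $t>T-\tau$ we use $|\hat u_i|\leq C$. Therefore
\[
\int_0^T|\hat u_i(t,k)|^2\,dt\leq C\int_0^T|\hat s_i(t,k)|^2\,dt+C\Omega^2\jk^{2-\kappa}.
\]
Multiply by $|k|^2$ and sum over $k$.
\end{proof}

Next we quantify the smoothing of the cross terms. With $\beta$ as in \eqref{eq:irregular}, we write
\[
[\Phi]_{I,l}:=\sup_{t\neq t'\in I}\frac{\norm{\Phi(t)-\Phi(t')}_{W^{l,\infty}}}{|t-t'|^\beta},\qquad
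|g|_I:=\sup_I|g|+\sup\Big(\sum_l|g(t_{l+1})-g(t_l)|^{1/\beta}\Big)^\beta,
\]
where the last supremum runs over the partitions of $I$. The second term of $|g|_I$ is at most the total variation of $g$.

\begin{lemma}\label{lem:average}
Let $\gamma$ be $\kappa$-irregular with $\kappa>2d+15$, and let $i\neq j$. Given $f\in L^\infty(I;L^1)$, let $\Phi$ be a primitive in time of $\nabla f(t,x+a_{ij}\gamma(t))$.
\begin{enumerate}[(a)]
\item If $|\hat f|\leq C$ and $|\hat f(\cdot,k)|_I\leq C\jk\Omega$ for all $k$, then $[\Phi]_{I,6}\leq C\Omega^{1/2}$.
\item In general, $[\Phi]_{I,6}\leq C\sup_k\jk^{-3}|\hat f(\cdot,k)|_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $2\beta>1$, Young's inequality for Stieltjes integrals of functions of finite $1/\beta$-variation \cite{You} and \eqref{eq:irregular} show that, for $t_1<t_2$ in $I$,
\[
A_k:=\Big|\int_{t_1}^{t_2}e^{\ii a_{ij}k\cdot\gamma(t)}\hat f(t,k)\,dt\Big|\leq C(t_2-t_1)^\beta\jk^{-\kappa}|\hat f(\cdot,k)|_I.
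\]
We have $\norm{\Phi(t_2)-\Phi(t_1)}_{W^{6,\infty}}\leq C\sum_k\jk^7A_k$, which proves (b) because $\kappa>d+10$. In case (a) we also have $A_k\leq C(t_2-t_1)$. The geometric mean of the two bounds gives $A_k\leq C\Omega^{1/2}(t_2-t_1)^\beta\jk^{(1-\kappa)/2}$, and $\frac{\kappa-1}2>d+7$.
\end{proof}

\section{Entropy dissipation and compactness}\label{sec:entropy}

In this section we assume (p1) or (p2), and $\gamma$ is any continuous path. For $\e\in(0,1]$, let $\eta_\e$ be a smooth, even, nonnegative mollifier supported in the ball of radius $\e$. Put $\bar\rho_i=\eta_\e*\rho_i$, $\bar u_i=\bar\rho_i^{[i]}$ and $\bar s_i=\e+\eta_\e*s_i$. We use a nonlocal approximation in the spirit of \cite{LM}. It consists of \eqref{eq:moving} with
\begin{equation}\label{eq:nonlocal}
\begin{gathered}
J_i=\rho_i\,\eta_\e*\big(V_i-\mu_i\nabla P(\bar s_i)\big),\qquad R_i=\sum_j\rho_jF_{ij}(\bar\rho,n),\\
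\partial_tn-\alpha\Delta n=-n\sum_jc_j\bar\rho_j,
\end{gathered}
\end{equation}
and initial data $\e+\eta_\e*\rho_i^0$ and $\eta_\e*n^0$.

For fixed $\e$, the total mass bounds every spatial derivative of the velocities, as well as the Lipschitz norms in space of $\bar\rho$ and $n$. Picard iteration along characteristics therefore gives a unique solution on $[0,T]$. The densities are Lipschitz in space and, by (A2), strictly positive. By Gronwall's lemma, the solution depends continuously on $\gamma$ in the uniform norm, and its value at time $t$ depends only on $\gamma|_{[0,t]}$.

Let $\Delta_\lambda$, $\lambda=1,2,4,\dots$, be the smooth Littlewood--Paley projections onto $|k|\sim\lambda$, so that $\norm f_{B^\sigma}=\norm f_1+\sum_\lambda\lambda^\sigma\norm{\Delta_\lambda f}_1$. Let $\cS(y)=y\log y-y+1$.

\begin{prop}\label{prop:estimates}
Set $G(t)=1+\sum_i\norm{\nabla\bar s_i^{m/2}(t)}_2$. With constants independent of $\e$ and $\gamma$,
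\begin{gather}
\sup_t\int\cS(\rho_i)+\norm G_{L^2(0,T)}+\norm{\bar s_i}_{L^{m+2/d}(Q_T)}\leq C,\label{eq:entropy}\\
\omega+\norm{\bar\rho_i\nabla P(\bar s_i)}_1\leq CG^{2/q_*}.\label{eq:flux}
\end{gather}
Moreover, for every $I=[t,t+\tau]\subset[0,T]$,
\begin{equation}\label{eq:key}
\Big\lVert\Delta_\lambda\Big(b_{ii}\bar u_i(t)+\sum_{j\neq i}b_{ij}\cA_I^{ij}\bar u_j(t)\Big)\Big\rVert_1\leq\frac C\tau\int_I\Big((G/\lambda)^{1/m}+\lambda\tau\,G^{2/q_*}\Big).
\end{equation}
\end{prop}
\begin{proof}
The masses are bounded, and $\int\cS(\rho_i)=\int\cS(u_i)$. Hence
\[
\frac d{dt}\sum_i\frac1{\mu_i}\int\cS(\rho_i)+\sum_i\int\nabla\bar\rho_i\cdot\nabla P(\bar s_i)=\sum_i\frac1{\mu_i}\int\big(R_i\log\rho_i-\bar\rho_i\nabla\cdot V_i\big).
\]
Under (p1) the dissipation equals $\frac4{m^2}\norm{\nabla\bar s_1^{m/2}}_2^2$. Under (p2) it is at least $|B|^{-1}\sum_i\norm{\nabla\bar s_i}_2^2$, because $B^2\leq|B|B$. Where $\rho_i\leq1$, the bound $R_i\geq-C\rho_i$ gives $R_i\log\rho_i\leq C$. Elsewhere, $R_i\log\rho_i\leq C\sum_j\rho_j\log_+\rho_j$. Gronwall's lemma now bounds the first two terms in \eqref{eq:entropy}.

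The mass bound and the Gagliardo--Nirenberg inequality give
\[
\norm{\bar s_i^{m/2}}_2\leq CG^{\frac{d(m-1)}{d(m-1)+2}},\qquad\int\bar s_i^{\,m+2/d}\leq CG^2.
\]
The second bound completes \eqref{eq:entropy}. Since $b_{ii}\bar\rho_i\leq\bar s_i$, the first gives
\[
\norm{J_i}_1\leq C+C\norm{\bar\rho_i\nabla P(\bar s_i)}_1\leq C+C\norm{\bar s_i^{m/2}}_2\,G\leq CG^{2/q_*},
\]
which proves \eqref{eq:flux}. By \eqref{eq:moving}, it follows that
\begin{equation}\label{eq:increment}
\norm{\Delta_\lambda(\bar u_j(t')-\bar u_j(t))}_1\leq C\lambda\int_t^{t'}G^{2/q_*}\qquad(t<t').
\end{equation}

If $m\leq2$, then $\norm{\nabla\bar s_i}_1\leq C\norm{\bar s_i^{1-m/2}}_2\,G\leq CG$. If $m>2$, then the H\"older continuity of $y\mapsto y^{2/m}$ gives $\norm{\bar s_i(\cdot+h)-\bar s_i}_1\leq(|h|G)^{2/m}$. Combined with the mass bound, either estimate implies $\norm{\Delta_\lambda\bar s_i}_1\leq C(G/\lambda)^{1/m}$. Now mollify \eqref{eq:identity}, apply $\Delta_\lambda$, and use \eqref{eq:increment} to obtain \eqref{eq:key}.
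\end{proof}

\begin{prop}\label{prop:limit}
Suppose that, along a sequence $\e\to0$, the functions $\bar\rho_i^{\,\e}$ are bounded in $L^1(0,T;B^\sigma)$ for some $\sigma>0$. Then a subsequence of $(\bar\rho^{\,\e},n^\e)$ converges in $L^m(Q_T)$ to a weak solution of \eqref{eq:system} with $\rho_i\in L^1(0,T;B^\sigma)$.
\end{prop}
\begin{proof}
The nutrients are bounded in $L^\infty(Q_T)\cap L^2(0,T;H^1)$. The time derivatives of $\bar u_i^\e$ and $n^\e$ are bounded in $L^1(0,T;H^{-d-1})$. By the Aubin--Lions--Simon lemma \cite{Sim} and \eqref{eq:entropy}, a subsequence of $(\bar\rho^{\,\e},n^\e)$ converges almost everywhere and in $L^m(Q_T)$ to some $(\rho,n)$. The Besov bound passes to the limit by Fatou's lemma. The entropy bound shows that $\rho_i^\e\rightharpoonup\rho_i$ in $L^1(Q_T)$. Since $F_{ij}(\bar\rho^{\,\e},n^\e)$ and $\eta_\e*V_i$ are bounded and converge almost everywhere, only the pressure term remains.

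Let $\phi$ be a bounded vector field that is uniformly Lipschitz in space. Then $|\eta_\e*(\rho_i^\e\phi)-\bar\rho_i^{\,\e}\phi|\leq C\e\bar\rho_i^{\,\e}$, so \eqref{eq:flux} yields
\[
\int_{Q_T}\rho_i^\e\phi\cdot\eta_\e*\nabla P(\bar s_i^{\,\e})=\frac2m\int_{Q_T}\bar\rho_i^{\,\e}(\bar s_i^{\,\e})^{m/2-1}\phi\cdot\nabla(\bar s_i^{\,\e})^{m/2}+O(\e).
\]
The factor $\bar\rho_i^{\,\e}(\bar s_i^{\,\e})^{m/2-1}$ converges almost everywhere and is at most $C(\bar s_i^{\,\e})^{m/2}$, so it converges strongly in $L^2(Q_T)$. The gradient converges weakly in $L^2(Q_T)$. This identifies the limit.
\end{proof}

\section{The porous media equation with an oscillating drift}\label{sec:scalar}

Fix $\beta\in(\frac12,1)$, $\nu>0$ and an interval $I=[t_0,t_0+\tau]$ with $\tau\leq1$. We consider nonnegative distributional solutions $u\in L^\infty(I;L^1)\cap L^2(I;H^1)$ of
\begin{equation}\label{eq:scalar}
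\partial_tu+\nabla\cdot(uw)=\nu\Delta u^2+R,\qquad u(t_0)\in L^\infty,
\end{equation}
where $w,R\in L^2(I\times\TT^d)$. We call $w$ \emph{admissible on $I$} if its primitive $W(t)=\int_{t_0}^tw$ satisfies
\[
\tau^\beta[W]_{I,6}\leq c_0.
\]
Here $c_0>0$ depends only on $d$ and $\beta$, and is taken small enough for the arguments below.

Lemma \ref{lem:flow} provides a flow $X$ for an admissible drift, with $X(t_0)=\id$ and $\norm{X-\id}_{W^{4,\infty}}\leq Cc_0$. Set $\Theta=\det DX$ and
\[
\cL f:=\nu\nabla\cdot\big(\Theta\,DX^{-1}DX^{-T}\nabla(\Theta^{-2}f)\big)=\nu\nabla\cdot(M\nabla f+fK).
\]
The matrix $M-\mathrm{Id}$ and the vector $K$ are H\"older continuous in time with values in $W^{2,\infty}$, where they have norm at most $Cc_0$. If $\cL'$ comes from a second flow $X'$, then at each time
\begin{equation}\label{eq:operators}
|(\cL-\cL')f|+|(\cL-\cL')^*f|\leq C\nu\norm{X-X'}_{W^{4,\infty}}\big(|f|+|\nabla f|+|D^2f|\big),
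\end{equation}
with $C$ depending only on $d$. This includes the case $X'=\id$, $\cL'=\nu\Delta$.

\begin{lemma}\label{lem:lagrangian}
If $w$ is admissible, then $v:=\Theta\,u\circ X$ belongs to $L^\infty(I;L^1)\cap L^2(I;H^1)$ and solves
\begin{equation}\label{eq:lagrangian}
\partial_tv=\cL v^2+r,\qquad r:=\Theta\,R\circ X,\qquad v(t_0)=u(t_0).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:flow}, $X$ is the limit in $C(I;C^3)$ of the flows $X^\e$ of smooth fields $w^\e$ that converge to $w$ in $L^2$. Changing variables in \eqref{eq:scalar} by $X^\e$ gives \eqref{eq:lagrangian} for $X^\e$, with the additional flux $\Theta^\e(DX^\e)^{-1}(u(w-w^\e))\circ X^\e$. This flux tends to zero in $L^1$. The other terms converge because $f\circ X^\e\to f\circ X$ in $L^1$ for every $f\in L^1$, in particular for $u$, $R$ and $\nabla u^2$.
\end{proof}

So far the flux in \eqref{eq:lagrangian} is not known to be square integrable, so the chain rule needs justification. That solutions of such equations with finite entropy dissipation can be renormalized was observed by Fehrman and Gess \cite{FG}. We give a short proof adapted to our setting.

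\begin{lemma}\label{lem:renormalized}
Let $\phi\in W^{2,\infty}_{\mathrm{loc}}([0,\infty))$, with $\phi''$ piecewise continuous and of bounded support. Then, for almost every $t\in I$,
\[
\int\phi(v(t))+\nu\int_{t_0}^t\!\int\phi''(v)\nabla v\cdot(2vM\nabla v+v^2K)=\int\phi(v(t_0))+\int_{t_0}^t\!\int\phi'(v)r.
\]
\end{lemma}
\begin{proof}
Since $\nabla v=0$ almost everywhere on each level set, we may assume that $\phi''$ is continuous. Let it be supported in $[0,k]$. Let $\zeta_\e$ be the probability density on $\RR^d$ proportional to $e^{-|x|/\e}$, and put $v_\e=\zeta_\e*v$ and $\Gamma_\e=\zeta_\e*(v^2+|\nabla v|^2)$. We convolve \eqref{eq:lagrangian} with $\zeta_\e$ and multiply by $\phi'(v_\e)$. The only limit in question is that of
\[
\phi''(v_\e)\nabla v_\e\cdot\zeta_\e*(2vM\nabla v+v^2K).
\]
We have $|\nabla v_\e|\leq\min(\Gamma_\e^{1/2},v_\e/\e)$. The Poincar\'e inequality for the weight $e^{-|x|}$ gives $\zeta_\e*v^2\leq v_\e^2+C\e^2\Gamma_\e$. Hence, on $\{v_\e\leq k\}$,
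\[
|\nabla v_\e|\;\zeta_\e*\big(v(|\nabla v|+v)\big)\leq C|\nabla v_\e|\,(k+\e\Gamma_\e^{1/2})\,\Gamma_\e^{1/2}\leq Ck\Gamma_\e.
\]
Since $\Gamma_\e$ converges in $L^1(I\times\TT^d)$, Vitali's theorem applies.
\end{proof}

\begin{prop}\label{prop:bounded}
Let $u_1,\dots,u_N$ solve equations of the form \eqref{eq:scalar} with admissible drifts. Suppose that the sources satisfy $|R_i(t,x)|\leq C_1\sum_ju_j(t,x+y_{ij}(t))$ for some continuous paths $y_{ij}$. Then the $u_i$ are bounded on $I\times\TT^d$ by a constant that depends only on $d$, $N$, $C_1$, the $\nu_i$ and $\max_i\norm{u_i(t_0)}_\infty$.
\end{prop}
\begin{proof}
The masses are bounded by Gronwall's lemma. Fix $q\geq2$ and $k>0$, and define $\phi$ by $\phi(0)=\phi'(0)=0$ and $\phi''(y)=y^{q-2}\mathbf 1_{y<k}$. With $z=\min(v_i,k)^{(q+1)/2}$, we have
\[
\int\phi''(v_i)\nabla v_i\cdot(2v_iM_i\nabla v_i+v_i^2K_i)\geq c_q\norm{\nabla z}_2^2-C\norm z_2^2\geq-C_q,
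\]
because $\norm z_2^2\leq\delta\norm{\nabla z}_2^2+C_{q,\delta}\norm{v_i}_1^{q+1}$ for every $\delta>0$. For the source we use
\[
\phi'(y)y'\leq y\phi'(y)+y'\phi'(y')\leq q\big(\phi(y)+\phi(y')\big).
\]
All the Jacobians are comparable to $1$, so $\int\phi'(v_i)|r_i|\leq C_q\sum_j\int\phi(v_j)$. We apply Lemma \ref{lem:renormalized} and Gronwall's lemma, and let $k\to\infty$. This bounds each $v_i$ in $L^\infty(I;L^q)$ for every $q<\infty$.

Now drop the index $i$. Let $h>k\geq\max(1,\norm{v(t_0)}_\infty)$ and $A_k=\{v>k\}\subset I\times\TT^d$. We apply Lemma \ref{lem:renormalized} with $\phi''=\mathbf 1_{(k,k')}$ and let $k'\to\infty$. For every $\delta>0$ this gives
\[
\sup_t\int(v-k)_+^2+\int_I\!\int|\nabla(v-k)_+|^2\leq C\int_{A_k}\big(v^3+v|r|\big)\leq C_\delta|A_k|^{1-\delta}.
\]
The left side controls the square of the $L^{2+4/d}$ norm of $(v-k)_+$ in space and time. Thus
\[
|A_h|\leq C_\delta(h-k)^{-2-4/d}|A_k|^{(1-\delta)(1+2/d)}.
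\]
For small $\delta$ the last exponent exceeds $1$, and Stampacchia's iteration lemma bounds $v$.
\end{proof}

The next estimate is the heart of the uniqueness proof. The equation is degenerate and the data may be discontinuous, but the dependence on the flow is nevertheless Lipschitz.

\begin{prop}\label{prop:stability}
Let $v,v'$ be solutions of \eqref{eq:lagrangian} as above, with the same $\nu$, flows $X,X'$ and sources $r,r'$. Suppose that $v,v',|r|,|r'|\leq\Lambda$ and $r\geq-\Lambda v$. There are $\tau_0>0$ and $C$, depending only on $d,\beta,\nu,\Lambda$, such that if $\tau\leq\tau_0$, then
\[
\sup_I\norm{v-v'}_1\leq\norm{v(t_0)-v'(t_0)}_1+\int_I\norm{r-r'}_1+C\tau^\beta[X-X']_{I,4}.
\]
\end{prop}
\begin{proof}
\textit{Step 1: Smooth approximation of $v$.}
Choose smooth functions $0\leq f^\e\leq\Lambda+\Lambda^2$ that converge in $L^1$ to $r+\Lambda v$. Choose also smooth positive initial data, bounded by $\Lambda+1$, that converge in $L^1$ to $v(t_0)$. With these data, let $z=z^\e$ solve
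\[
\partial_tz=\cL z^2+r^\e,\qquad r^\e:=f^\e-\Lambda z.
\]
At a spatial maximum $\partial_tz\leq Cz^2+\Lambda+\Lambda^2$, and at a spatial minimum $\partial_tz\geq-Cz^2-\Lambda z$. For small $\tau_0$ we obtain $0<c_\e\leq z\leq\Lambda+2$ on $I$. The equation is therefore uniformly parabolic for fixed $\e$, and it has a classical solution on all of $I$ \cite{LSU}.

\textit{Step 2: Second derivatives.}
Let $\mathcal I=\int z|\nabla z|^2$ and $\cD=\int z^2|D^2z|^2$. Testing the equation with $z$ gives $\int_I\mathcal I\leq C$. Integration by parts gives
\[
\int|\nabla z|^4=-\int z\,\nabla\cdot(|\nabla z|^2\nabla z)\leq C\cD^{1/2}\Big(\int|\nabla z|^4\Big)^{1/2}.
\]
Hence $\norm{\nabla z}_4^4+\norm{D^2z^2}_2^2\leq C_d\cD$ and $\norm{z^2}_{H^2}\leq C_d\cD^{1/2}+C$. We also have the identity
\[
\int(\Delta z^2-|\nabla z|^2)\,\Delta z^2=2\int z^2\big(|D^2z|^2+(\Delta z)^2\big),
\]
which expresses the displacement convexity of the quadratic energy \cite{Ott}. To check it, write $\Delta z^2-|\nabla z|^2=2z\Delta z+|\nabla z|^2$ and use $\Delta|\nabla z|^2=2|D^2z|^2+2\nabla z\cdot\nabla\Delta z$; the case of $C^2$ functions follows by density. Using \eqref{eq:operators} with $X'=\id$, we find
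\begin{align*}
\frac{d\mathcal I}{dt}&=-\int(\Delta z^2-|\nabla z|^2)\,\partial_tz\\
&\leq-2\nu\cD+C_{d,\beta}\cD^{1/2}\big(c_0\nu\norm{z^2}_{H^2}+\norm{r^\e}_2\big)\leq-\nu\cD+C,
\end{align*}
provided $c_0$ is small. Multiplying by $t-t_0$ and integrating, we obtain
\begin{equation}\label{eq:H2}
\int_I(t-t_0)\norm{z^2}_{H^2}^2\,dt\leq C,
\end{equation}
uniformly in $\e$.

\textit{Step 3: Comparison in $L^1$.}
The difference $y=v'-z$ lies in $L^2(I;H^1)\cap H^1(I;H^{-1})$ and solves
\[
\partial_ty=\cL'\big((v'+z)y\big)+(\cL'-\cL)z^2+r'-r^\e.
\]
We test with $\max(-1,\min(y/\delta,1))$. After dropping a nonpositive term, the first term on the right contributes at most
\[
C\int_{\{|y|<\delta\}}|\nabla y|\big(1+|\nabla(v'+z)|\big),
\]
which tends to zero with $\delta$. Therefore
\begin{equation}\label{eq:kato}
\norm{y(t)}_1\leq\norm{y(t_0)}_1+\int_{t_0}^t\big(\norm{(\cL'-\cL)z^2}_1+\norm{r'-r^\e}_1\big).
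\end{equation}
The same inequality holds with $v,\cL,r$ in place of $v',\cL',r'$. By Gronwall's lemma, it shows that $z^\e\to v$ in $C(I;L^1)$ and $r^\e\to r$ in $L^1$. Finally, since $X(t_0)=X'(t_0)$, estimates \eqref{eq:operators} and \eqref{eq:H2} and the Cauchy--Schwarz inequality give
\[
\int_I\norm{(\cL'-\cL)z^2}_1\leq C[X-X']_{I,4}\int_I(t-t_0)^\beta\norm{z^2}_{H^2}\,dt\leq C\tau^\beta[X-X']_{I,4}.
\]
Let $\e\to0$ in \eqref{eq:kato}.
\end{proof}

\section{Main results}\label{sec:main}

We begin with the two existence theorems. By Proposition \ref{prop:limit}, it is enough to bound the solutions of \eqref{eq:nonlocal} in a Besov space.

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Given $\lambda$, take $\tau=\lambda^{-\kappa-1/2}$, so that $\lambda\tau=\lambda^{1/2-\kappa}$. For $i\neq j$, the operator $\Delta_\lambda\cA^{ij}_I$ is uniformly bounded on $L^1$. By \eqref{eq:symbol}, its norm on $L^2$ is at most $C\lambda^{(1/2-\kappa)/2}$. By interpolation, its norm on $L^{1+1/d}$ is at most $C\lambda^{(1/2-\kappa)/(d+1)}$. We integrate \eqref{eq:key} over $t\leq T-\tau$ and use the mass bound for the remaining times. With \eqref{eq:entropy}, this gives
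\[
\int_0^T\norm{\Delta_\lambda\bar\rho_i}_1\,dt\leq C\big(\lambda^{-1/m}+\lambda^{(1/2-\kappa)/(d+1)}\big).
\]
Hence $\bar\rho_i$ is bounded in $L^1(0,T;B^\sigma)$, uniformly in $\e$, whenever $\sigma<\min\big(\frac1m,\frac{\kappa-1/2}{d+1}\big)$.
\end{proof}

A path of finite length cannot cross many wavelengths in every time interval of length $1/\lambda$. For Theorem \ref{thm:integrable}, we therefore use \eqref{eq:key} only during rare pulses. The pulses are placed at random, so the solution cannot anticipate them, and they sample it at typical times.

\begin{proof}[Proof of Theorem \ref{thm:integrable}]
\textit{Step 1: The random drift.}
Choose $\delta\in(0,1)$ with $2q/q_*+(q+2)\delta<2$. For each dyadic $\lambda$, set
\[
\tau_\lambda=\lambda^{-1-2/q_*},\qquad\pi_\lambda=\lambda^{-2+2\delta},\qquad U_\lambda=\lambda^{2/q_*+\delta}.
\]
Consider the intervals $I_{\lambda,l}=[l\tau_\lambda,(l+1)\tau_\lambda]$ contained in $[0,T]$. Attach to each a Bernoulli variable $\chi_{\lambda,l}$ with mean $\pi_\lambda$ and a standard Gaussian vector $Z_{\lambda,l}\in\RR^d$, all of them independent. Define
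\[
\xi=\sum_\lambda\xi_\lambda,\qquad\xi_\lambda=U_\lambda\sum_l\chi_{\lambda,l}Z_{\lambda,l}\mathbf 1_{I_{\lambda,l}}.
\]
We have $\EE\norm{\xi_\lambda}_{L^q}^q\leq C\pi_\lambda U_\lambda^q$, and $\pi_\lambda U_\lambda^q$ is a negative power of $\lambda$. So the series converges almost surely in $L^q(0,T)$. Fix any $\xi_0\in L^q(0,T;\RR^d)$, and solve \eqref{eq:nonlocal} with $\dot\gamma=\xi_0+\xi$.

\textit{Step 2: One pulse.}
Fix $\lambda$ and drop it from the notation. Let $t_l=l\tau$, and let $\mathcal G$ be the $\sigma$-algebra generated by all of the random variables except $Z_l$. Since $\bar u(t_l)$ depends only on $\gamma|_{[0,t_l]}$, it is $\mathcal G$-measurable and independent of $\chi_l$. On the event $\{\chi_l=1\}$ and for $t\in I_l$, we have $\gamma(t)=\tilde\gamma(t)+U(t-t_l)Z_l$, where $\tilde\gamma$ is $\mathcal G$-measurable. The expectation of a Gaussian translation is a heat operator, and $\norm{\Delta_\lambda e^{t\Delta}f}_1\leq Ce^{-ct\lambda^2}\norm f_1$. Hence, on this event and for $j\neq i$,
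\[
\big\lVert\EE\big[\Delta_\lambda\cA^{ij}_{I_l}\bar u_j(t_l)\,\big|\,\mathcal G\big]\big\rVert_1\leq\frac C\tau\int_0^\tau e^{-c\lambda^2U^2t^2}\,dt\leq\frac C{\lambda U\tau}.
\]
We multiply \eqref{eq:key} by $\chi_l$, apply Jensen's inequality conditionally on $\mathcal G$, and take expectations. This gives
\[
\pi\,\EE\norm{\Delta_\lambda\bar u_i(t_l)}_1\leq\frac{C\pi}{\lambda U\tau}+\frac C\tau\,\EE\Big[\chi_l\int_{I_l}\big((G/\lambda)^{1/m}+\lambda\tau G^{2/q_*}\big)\Big].
\]

\textit{Step 3: Summation.}
Let $\mathcal T$ be the union of the intervals with $\chi_l=1$, so that $\EE|\mathcal T|\leq\pi T$. The bound \eqref{eq:entropy} holds for every path. H\"older's inequality thus gives $\EE\int_{\mathcal T}G^{\theta}\leq C\pi^{1-\theta/2}$ for $0<\theta\leq2$. Multiplying the last display by $\tau/\pi$ and summing over $l$, we get
\[
\EE\sum_l\tau\norm{\Delta_\lambda\bar u_i(t_l)}_1\leq C\Big(\frac1{\lambda U\tau}+(\lambda\sqrt\pi)^{-1/m}+\lambda\tau\pi^{-1/q_*}\Big)\leq C\lambda^{-\delta/m}.
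\]
By \eqref{eq:increment} and the mass bound, the sum differs from $\int_0^T\norm{\Delta_\lambda\bar\rho_i}_1\,dt$ by at most $C\lambda\tau$. Therefore $\EE\norm{\bar\rho^{\,\e}}_{L^1(0,T;B^\sigma)}\leq C$ for $\sigma=\delta/(2m)$, uniformly in $\e$.

Let $\mathcal E$ be the set of $\dot\gamma\in L^q$ for which $\liminf_{j\to\infty}\norm{\bar\rho^{\,1/j}}_{L^1(0,T;B^\sigma)}<\infty$. Each of these norms is a continuous function of $\dot\gamma$, so $\mathcal E$ is a Borel set. By Fatou's lemma, $\mathbb P(\xi_0+\xi\in\mathcal E)=1$, and $\xi_0$ was arbitrary. Proposition \ref{prop:limit} applies to every element of $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wellposed}]
When the densities lie in $L^2(0,T;H^1)$, equation \eqref{eq:moving} has the form \eqref{eq:scalar} with source $R_i^{[i]}$ and
\begin{equation}\label{eq:drift}
\nu_i=\frac{\mu_ib_{ii}}2,\qquad w_i=V_i^{[i]}-\mu_i\sum_{j\neq i}b_{ij}\nabla u_j(t,x+a_{ij}\gamma(t)).
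\end{equation}
We write $W_i$ for the primitive of $w_i$ in time.

\textit{Step 1: Existence.}
The system need not have an entropy, so we decouple it by a delay. Extend $u_j$ by zero to negative times, and set
\[
\tilde\rho_j(t,x)=(\eta_\e*u_j)(t-\e,x-a_j\gamma(t)).
\]
In the equation for $u_i$, replace $\rho_j$ by $\tilde\rho_j$ for $j\neq i$, and replace $F_{ij}(\rho,n)$ by $F_{ij}(\tilde\rho,n)$ for all $j$. Use $\tilde\rho$ in the equation for $n$, and start $u_i$ from $\rho_i^0+\e$. On successive intervals of length $\e$ we solve a linear equation for $n$, and then $N$ scalar porous media equations. These have bounded drifts with bounded divergence, bounded growth rates and bounded nonnegative sources. Comparison with functions of time keeps $u_i$ between two positive constants. The equations are thus uniformly parabolic and have solutions in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$ \cite{LSU}.

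The masses are bounded uniformly in $\e$. Let $\Omega<\infty$ be defined from the fluxes and sources of the approximate system. Then \eqref{eq:slow} holds, and
\begin{equation}\label{eq:Omega}
\Omega\leq C\big(1+\norm u^2_{L^2(0,T;H^1)}\big).
\end{equation}
Lemma \ref{lem:average}(a), applied to $f(t)=\eta_\e*u_j(t-\e)$, gives $[W_i]_{[0,T],6}\leq C\Omega^{1/2}$. We can therefore divide $[0,T]$ into $L\leq C\Omega^{1/(2\beta)}$ intervals on which all the drifts are admissible.

On each of these intervals, we test \eqref{eq:lagrangian} with $\log v_i$. We have $r_i\geq-Cv_i$, and the mass bounds $\norm{\log_+v_i}_2$. Hence
\[
\frac d{dt}\int\cS(v_i)+c\norm{\nabla u_i}_2^2\leq C\big(1+\norm{u_i}_2^2+\norm{\tilde\rho}_2^2\big).
\]
At the start of the interval $v_i=u_i$. At its end,
\[
\Big|\int\cS(v_i)-\int\cS(u_i)\Big|=\Big|\int v_i\log\Theta_i\Big|\leq C.
\]
We sum over the intervals and the species, and absorb the $L^2$ norms using $\norm f_2^2\leq\delta\norm{\nabla f}_2^2+C_\delta\norm f_1^2$. The result is
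\[
\norm u_{L^2(0,T;H^1)}^2\leq CL\leq C\Omega^{1/(2\beta)}.
\]
Since $2\beta>1$, this and \eqref{eq:Omega} bound both $\Omega$ and $\norm u_{L^2(0,T;H^1)}$ uniformly in $\e$.

In particular, $u$ is bounded in $L^{2+2/d}(Q_T)$. By the Aubin--Lions--Simon lemma, a subsequence of $(u,n)$ converges strongly in $L^2(Q_T)$ and weakly in $L^2(0,T;H^1)$. Then $\tilde\rho$ converges in the same way to the limit of $\rho$. This is enough to pass to the limit in every term, and we obtain a weak solution with $\norm\rho_{L^2(0,T;H^1)}\leq C$.

\textit{Step 2: Regularity of arbitrary weak solutions.}
Let $(\rho,n)$ and $(\rho',n')$ be any two weak solutions. For the moment, constants may also depend on their norms in Definition \ref{def:weak}. By Lemma \ref{lem:H1}, the densities lie in $L^2(0,T;H^1)$, so \eqref{eq:drift} applies. By \eqref{eq:slow} and Lemma \ref{lem:average}(a), all the drifts are admissible on every sufficiently short interval. Applying Proposition \ref{prop:bounded} on finitely many consecutive intervals, we see that the densities are bounded on $Q_T$.

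\textit{Step 3: The flows control the densities.}
Let $I=[t_0,t_0+\tau]$ be short. In what follows, constants do not depend on $I$. Let $X_i,X_i'$ be the flows given by Lemma \ref{lem:flow}, and define
\[
D=\sum_i\sup_I\norm{v_i-v_i'}_1+\sup_I\norm{n-n'}_1,\qquad E=\sum_i[X_i-X_i']_{I,4}.
\]
Let $D_0$ be the $L^1$ distance between the two solutions at time $t_0$. Put $g=1+\norm{\nabla\rho}_1+\norm{\nabla n}_1$, which lies in $L^2(0,T)$.

Every convex combination of $X_i$ and $X_i'$ is a diffeomorphism close to the identity. Hence $\norm{f\circ X_i-f\circ X_i'}_1\leq C\tau^\beta E\norm{\nabla f}_1$. We apply this to $u_i$ and to $R_i^{[i]}$, and use $|\Theta_i-\Theta_i'|\leq C\tau^\beta E$. At almost every time in $I$, we obtain
\begin{equation}\label{eq:back}
\norm{\rho_i-\rho_i'}_1+\norm{r_i-r_i'}_1\leq CD+C\tau^\beta E\,g.
\end{equation}
Proposition \ref{prop:stability} for the densities and Duhamel's formula for the nutrient now give
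\begin{equation}\label{eq:D}
D\leq D_0+C\tau D+C\tau^\beta E.
\end{equation}

\textit{Step 4: The densities control the flows.}
Fix a species, drop its index, and set $\psi(t)=e^{-\ii k\cdot X(t)}$. Then $\hat u(t,k)=\int\psi(t)v(t)$. By \eqref{eq:lagrangian}, for $t_1<t_2$ in $I$,
\[
\hat u(t_2,k)-\hat u(t_1,k)=\int\big(\psi(t_2)-\psi(t_1)\big)v(t_2)+\int_{t_1}^{t_2}\!\int\big(v^2\cL^*\psi(t_1)+r\,\psi(t_1)\big).
\]
We subtract the same identity for the second solution. The functions $\psi,\psi'$ satisfy
\[
[\psi]_{I,0}\leq C\jk,\qquad[\psi-\psi']_{I,0}\leq C\jk^2E,\qquad\sup_I\norm{\psi-\psi'}_{W^{2,\infty}}\leq C\jk^3\tau^\beta E.
\]
Together with \eqref{eq:operators} and the boundedness of $v$ and $v'$, these bounds show that the increment of $\hat u-\hat u'$ over $[t_1,t_2]$ is at most
\[
C\jk^3\Big((t_2-t_1)^\beta(D+E)+\int_{t_1}^{t_2}\norm{r-r'}_1\Big).
\]
Also $|\hat u-\hat u'|\leq D$ at time $t_0$. Using \eqref{eq:back}, we conclude that
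\[
|\hat u(\cdot,k)-\hat u'(\cdot,k)|_I\leq C\jk^3(D+\tau^\beta E).
\]
The fields $V_i$ cancel in $w_i-w_i'$. Lemmas \ref{lem:flow} and \ref{lem:average}(b) therefore give
\begin{equation}\label{eq:E}
E\leq C\sum_i[W_i-W_i']_{I,6}\leq CD+C\tau^\beta E.
\end{equation}

\textit{Step 5: Conclusion.}
There is $\tau_*>0$ such that, for $\tau\leq\tau_*$, \eqref{eq:E} gives $E\leq CD$, and then \eqref{eq:D} gives $D\leq2D_0$. By \eqref{eq:back},
\[
\norm{(\rho,n)(t)-(\rho',n')(t)}_1\leq Cg(t)D_0\qquad\text{for almost every }t\in I.
\]
We move through $[0,T]$ in steps of length between $\tau_*/2$ and $\tau_*$, the last step possibly shorter. Each new starting time is chosen so that this inequality holds there and $g\leq C$ there. This proves \eqref{eq:stability}, and hence uniqueness. By uniqueness, both solutions are those constructed in Step 1. Their norms, and so all the constants above, depend on the data only through their suprema.
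\end{proof}

\appendix
\section{Flows of oscillating vector fields}

The following lemma is a version of the nonlinear Young estimates of \cite{CG}. We include the proof in the form that we use.

\begin{lemma}\label{lem:flow}
Let $\beta\in(\frac12,1)$. There is $C=C(d,\beta)$ such that the following holds for all sufficiently small $c_0$. If $w,w'$ are admissible on $I$, then there are families of diffeomorphisms $X(t),X'(t)$ of $\TT^d$, equal to the identity at $t_0$, such that
\[
[X]_{I,4}\leq C[W]_{I,6},\qquad[X']_{I,4}\leq C[W']_{I,6},\qquad[X-X']_{I,4}\leq C[W-W']_{I,6}.
\]
They are limits in $C(I;C^3)$ of the flows of smooth fields that converge in $L^2$ to $w$ and $w'$.
\end{lemma}
\begin{proof}
Extend $w$ and $w'$ by zero outside $I$, and mollify them in space and time. This does not increase the seminorms of $W$, $W'$ or $W-W'$. By the Arzel\`a--Ascoli theorem, it is enough to prove the estimates for smooth fields and their classical flows. We abbreviate the seminorms by $[\cdot]$ and write $W_{s,t}=W(t)-W(s)$.

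We use the sewing lemma \cite{Gub} in the Banach space $W^{4,\infty}$. It says that if $\norm{\Xi_{s,t}-\Xi_{s,r}-\Xi_{r,t}}\leq A|t-s|^{2\beta}$ for all $s<r<t$, then the Riemann sums of $\Xi$ over $[s,t]$ converge to a limit within $C_\beta A|t-s|^{2\beta}$ of $\Xi_{s,t}$. For $\Xi_{s,t}=W_{s,t}\circ X(s)$ the limit is $X(t)-X(s)$, and
\[
\Xi_{s,t}-\Xi_{s,r}-\Xi_{r,t}=W_{r,t}\circ X(s)-W_{r,t}\circ X(r).
\]
For smooth $f$, the map $Y\mapsto f\circ Y$ and its first two derivatives are bounded by $C\norm f_{W^{6,\infty}}$ on the ball $\{\norm{Y-\id}_{W^{4,\infty}}\leq1\}$. As long as $X$ stays in this ball, we obtain
\[
[X]\leq C[W]+C\tau^\beta[W][X].
\]
For small $c_0$ this gives $[X]\leq C[W]$ and $\norm{X-\id}_{W^{4,\infty}}\leq Cc_0<1$. By continuity, both bounds hold on all of $I$. The same is true of $X'$.

Now let $Y=X-X'$, so that $\sup_I\norm Y_{W^{4,\infty}}\leq\tau^\beta[Y]$. We have
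\[
\norm{\Xi_{s,t}-\Xi'_{s,t}}\leq C|t-s|^\beta\big([W-W']+[W']\tau^\beta[Y]\big).
\]
By the bound on second derivatives, $\Xi-\Xi'$ satisfies the hypothesis of the sewing lemma with
\[
A=C[W-W'][X]+C[W']\Big([Y]+([X]+[X'])\tau^\beta[Y]\Big).
\]
Hence $[Y]\leq C[W-W']+Cc_0[Y]$, and the last term can be absorbed.
\end{proof}

\end{document}
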